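\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\sech}{sech}

\title{Existence and stability of solitary waves in the Whitham and capillary-gravity Whitham equations from a closed-form profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadiot proved with computer assistance that the Whitham equation has a spectrally stable solitary wave of speed $1.1$, and that the capillary-gravity Whitham equation has one of speed $0.8$ for each of the Bond numbers $\frac14$, $\frac12$ and $3$. We give a short proof in all four cases, including local uniqueness, the attached branch of periodic waves and the eigenvalue count. The approximate solution is a single closed formula, and the linearization is controlled by comparison with a P\"oschl--Teller operator. No matrix, approximate inverse or eigenvalue enclosure is computed. The numerical input consists of $125$ values of elementary functions and a few lists of constants, all of which can be checked on a pocket calculator.
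\end{abstract}

\section{Introduction}

This paper concerns solitary waves of
\begin{equation}\label{eq:evol}
u_t+\partial_x(\mathbb{M}_Tu+u^2)=0,\qquad m_T(\xi)=\sqrt{(1+T\xi^2)\frac{\tanh\xi}{\xi}},
\end{equation}
where $\mathbb{M}_T$ is the Fourier multiplier with symbol $m_T$. This is the Whitham equation for $T=0$ and the capillary-gravity Whitham equation for $T>0$. A solitary wave of speed $c$ is a nonzero decaying solution of
\begin{equation}\label{eq:steady}
\mathbb{M}_Tu-cu+u^2=0 .
\end{equation}

Such waves have been constructed by variational methods \cite{Arnesen,AES,EGW}, and by perturbation, bifurcation and long-period limits \cite{SW,TWW,ENW}. Stefanov and Wright \cite{SW} proved that sufficiently small Whitham waves are spectrally stable. At a prescribed speed, the difficulty is to control the spectrum of the linearization. The nondegeneracy theorems of \cite{FL,JZZ} concern the fractional Laplacian, and the criterion of \cite{AL} needs a symbol growing faster than $|\xi|$, so these do not apply.

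Cadiot \cite[Theorems 4.7, 4.8, 5.8, 5.9]{Cadiot} treated the four cases
\begin{equation}\label{eq:cases}
(T,c)=(0,\,1.1),\quad(\tfrac14,\,0.8),\quad(\tfrac12,\,0.8),\quad(3,\,0.8).
\end{equation}
In each he obtained a smooth, even, locally unique solitary wave, which is the limit of a curve of periodic waves. He showed that its linearization has one negative eigenvalue and a one-dimensional kernel, and that the wave is spectrally stable. His proof uses a long Fourier series ($800$ modes for $T=0$), a numerical approximate inverse, explicit decay estimates for four kernels, and further computer-assisted arguments which enclose two eigenvalues and exclude all other negative ones. In \cite{Cadiot2} he shortened the eigenvalue count for a capillary-gravity wave by a Gershgorin argument. That argument is also computer-assisted, and it takes existence and the Vakhitov--Kolokolov inequality from \cite{Cadiot}.

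We prove these conclusions in Theorems \ref{th:exist} and \ref{th:stable}. Like \cite{Cadiot}, we use a Newton--Kantorovich argument. Three changes make the proof short.

First, we start from Joseph's soliton of the intermediate long wave equation \cite{Joseph}, multiplied by a cosine when $T=\frac14$. The Fourier transform of its residual is elementary. We bound its norm from a few samples, using the classical error estimate for the trapezoidal rule \cite{TW}.

Second, we bound the symbol from below by a function $\Lambda-D/(1+\delta\xi^2)$. Completing a square, as in the Birman--Schwinger principle, then reduces the eigenvalue count to a Schr\"odinger operator with a $\sech^2$ potential, whose spectrum is known. This one comparison gives both the bound on the inverse and the nonpositive spectrum. Rational substitutes for $m_0$ are classical \cite{FW}, and bounding an inverse through a comparison eigenvalue problem is the approach of Plum \cite{NPW}.

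Third, we deduce stability from the spectral gap and a $2\times2$ determinant, in the spirit of \cite{Bennett,ABH}.

Two statements of \cite{Cadiot} are not reproved. The existence theorems there also give the distance, between $10^{-9}$ and $10^{-5}$, from each wave to a profile stored with the computer code. We do not use those data and do not certify those distances. Our enclosure is centered at the closed-form profile and is coarser, while our uniqueness ball is larger (Remark \ref{rem:H}). We also do not treat the separate continuation theorem for $c\in[1.05,1.21]$, \cite[Theorem 4.10]{Cadiot}. No result of \cite{Cadiot,Cadiot2} is used below.

Section \ref{sec:form} fixes the notation, and Section \ref{sec:fixed} presents the fixed point theorem and the profile. Section \ref{sec:bounds} contains the estimates and the existence proof. Stability is proved in Section \ref{sec:stab}. Two elementary inequalities are verified in the Appendix.

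\section{Formulation of the problem}\label{sec:form}

Throughout, $(T,c)$ is one of the pairs \eqref{eq:cases}, and \emph{a list of four numbers refers to these four cases in order}. Let $\varepsilon=1$ if $T=0$ and $\varepsilon=-1$ if $T>0$. Let $\mL$ be the multiplier with symbol $l=\varepsilon(c-m_T)$. Then $\varepsilon u$ solves \eqref{eq:steady} if and only if
\[
\mF(u):=\mL u-u^2=0 .
\]

\begin{lemma}\label{lem:symbol}
Let
\[
\Lambda=(0.6,\ 1.4,\ 1.6,\ 1),\qquad D=(0.5,\ 1.27,\ 1.4,\ 0.8),\qquad \delta=(\tfrac13,\ \tfrac1{100},\ \tfrac1{30},\ \tfrac53).
\]
Then $l(\xi)\ge\Lambda-\dfrac{D}{1+\delta\xi^2}\ge\Lambda-D>0$ for all $\xi\in\R$.
\end{lemma}

The proof is given in Appendix \ref{app:symbol}.

\subsection{Spaces on the line and periodic spaces}

We treat $2q$-periodic functions and functions on $\R$ together, the latter being the case $q=\infty$. Put
\[
\hat f(\xi)=\frac1{2\pi}\int_{-q}^qf(x)e^{-i\xi x}dx,\qquad (f,v)=\frac1{2\pi}\int_{-q}^qf\bar v\,dx .
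\]
If $q=\infty$, then $\xi$ ranges over $\R$ with Lebesgue measure. Otherwise $\xi$ ranges over $\frac\pi q\mathbb{Z}$, and each point has mass $\frac\pi q$. We write $|f|_p$ for the $L^p$ norm of $\hat f$. In both cases
\[
\widehat{fv}=\hat f*\hat v,\qquad \sup|f|\le|f|_1,\qquad |f|_2^2=(f,f).
\]
Let $X$ be the Banach space of real even functions with finite norm
\[
\|f\|=\max\{|f|_1,\ \theta|f|_2\},\qquad \theta=(3.8,\ 6.4,\ 5,\ 3.1).
\]
Young's inequality gives $\|fv\|\le\|f\|\|v\|$.

For a Schwartz function $f$, let $P_qf=\sum_{j\in\mathbb Z}f(\cdot+2qj)$ and $P_\infty f=f$. The transform of $P_qf$ is the restriction of $\hat f$ to $\frac\pi q\mathbb{Z}$, so $P_q$ commutes with $\mL$. Finally, the \emph{index} of a self-adjoint operator is the largest dimension of a subspace on which its quadratic form is negative definite.

\section{Fixed point approach}\label{sec:fixed}

We use the following form of the Newton--Kantorovich theorem.

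\begin{theorem}\label{th:NK}
Let $v_0\in X$ and $0<2\rho<\sigma$. Suppose that $\mL-2v_0$ is invertible on even $L^2$ functions, and that
\[
\|\mF(v_0)\|\le\rho(\sigma-\rho),\qquad \|(\mL-2v_0)^{-1}v\|\le\|v\|/\sigma\quad\text{for all }v\in X .
\]
Then $\mF$ has a zero $\tu\in X$ with $\|\tu-v_0\|\le\rho$. Every $v\in X$ with $\mF(v)\in X$ satisfies
\begin{equation}\label{eq:apost}
(\sigma-\rho-\|v-v_0\|)\,\|v-\tu\|\le\|\mF(v)\| .
\end{equation}
\end{theorem}

\begin{proof}
The equation $\mF(v_0+f)=0$ reads $f=(\mL-2v_0)^{-1}(f^2-\mF(v_0))$. The right side maps the ball $\|f\|\le\rho$ into itself with Lipschitz constant at most $2\rho/\sigma<1$, so it has a fixed point. Estimate \eqref{eq:apost} follows from
\[
(\mL-2v_0)(v-\tu)=\mF(v)+(v+\tu-2v_0)(v-\tu).\qedhere
\]
\end{proof}

We will apply the theorem with
\begin{equation}\label{eq:sigma}
\sigma=(0.054,\ 0.087,\ 0.075,\ 0.075),\qquad \rho=(0.015,\ 0.021,\ 0.015,\ 0.015),
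\end{equation}
and we set $\gamma=\sigma-2\rho=(0.024,\ 0.045,\ 0.045,\ 0.045)$.

\subsection{The approximate solution $u_0$}

Let
\[
u_0(x)=A\,Q(x)\cos\omega x,\qquad Q(x)=\frac{\kappa\sin\alpha}{\cosh\kappa x+\cos\alpha},\qquad \alpha=\kappa h\in(0,\pi).
\]
Put $U=u_0(0)=A\kappa\tan\frac\alpha2$, $C=-\kappa\cot\alpha$ and $g=\frac\pi\kappa-h$. In the following table $A,\kappa,h,\omega$ are exact, and the other columns are rounded.
\[
\begin{array}{c|cccc|ccc}
T&A&\kappa&h&\omega&U&C&g\\\hline
0&0.2&0.67&2.6&0&0.159156&0.115840&2.088944\\
1/4&0.066&1.5&1.6&1.5&0.254643&1.637529&0.494395\\
1/2&0.147&1.292&1.62&0&0.328445&0.743604&0.811573\\
3&1.02&0.3592&3.92&0&0.311135&-0.058975&4.826082
\end{array}
\]

Let $\Phi_n$ be the transform of $Q^n$ on $\R$. By \cite[3.983.1]{GR} and the identity $Q^2=\partial_hQ+CQ$,
\begin{equation}\label{eq:Phi}
\Phi_1(\xi)=\frac{\sinh h\xi}{\sinh(\pi\xi/\kappa)},\qquad \Phi_2(\xi)=(\xi\coth h\xi+C)\,\Phi_1(\xi).
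\end{equation}
Both functions are positive. Expanding the cosine gives
\begin{equation}\label{eq:powers}
\widehat{u_0^n}(\xi)=\Big(\frac A2\Big)^n\sum_{j=0}^n\binom nj\Phi_n\big(\xi+(n-2j)\omega\big).
\end{equation}
Taking $n=2$ and $\xi=0$, we find
\begin{equation}\label{eq:mass}
|u_0|_2\ge(0.105,\ 0.077,\ 0.139,\ 0.302).
\end{equation}
Direct differentiation shows that
\begin{equation}\label{eq:ode}
Q'^2=Q^2(\kappa^2+2CQ-Q^2)\le(\kappa^2+C^2)Q^2 .
\end{equation}
Hence, with $N=\max\{U,A\kappa\sin\alpha\}<\frac12$ and $\beta=\sqrt{\kappa^2+C^2+\omega^2}<3$,
\begin{equation}\label{eq:decay}
|u_0|\le N\sech\kappa x,\qquad |u_0'|\le\beta N\sech\kappa x .
\end{equation}

From now on $q\in[14/\kappa,\infty]$. We write $u_q=P_qu_0$ and $\cL_q=\mL-2u_q$. By \eqref{eq:decay}, \eqref{eq:mass} and the positivity of $\hat u_0$,
\begin{equation}\label{eq:per}
|u_q-u_0|\le3e^{-\kappa q}<10^{-5}\ \text{ on }(-q,q),\qquad |u_q|_1=u_q(0)\le U+10^{-5},\qquad |u_q|_2\ge0.07 .
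\end{equation}

\section{Computation of the bounds}\label{sec:bounds}

\subsection{The residual}

\begin{lemma}\label{lem:res}
We have
\[
|\mF(u_q)|_2\le(1.5,\ 2,\ 1.4,\ 2.4)\cdot10^{-4},\qquad |\mF(u_q)|_1\le(5.1,\ 13.5,\ 8.1,\ 6)\cdot10^{-4}.
\]
In particular, $\|\mF(u_q)\|\le\rho(\sigma-\rho)=(5.85,\ 13.86,\ 9,\ 9)\cdot10^{-4}$.
\end{lemma}

\begin{proof}
Let $r=\mF(u_0)$. Its transform $\hat r=l\hat u_0-\widehat{u_0^2}$ is even, and it is given explicitly by \eqref{eq:Phi} and \eqref{eq:powers}. For instance, if $\omega=0$,
\[
\hat r(\xi)=A\Phi_1(\xi)\big[l(\xi)-A(\xi\coth h\xi+C)\big].
\]

\emph{Step 1: samples.} Evaluating $\hat r$ at the points $n\Delta\in[0,R]$ gives the following table. Seven-digit arithmetic is enough to check it.
\[
\begin{array}{c|c|c|l}
T&\Delta&R&\text{upper bounds for }10^6|\hat r(n\Delta)|,\quad n=0,1,\dots,R/\Delta\\\hline
0&1/5&4&12,\,34,\,50,\,20,\,27,\,49,\,41,\,15,\,18,\,41,\,55,\\
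&&&60,\,59,\,54,\,47,\,39,\,32,\,25,\,20,\,16,\,12\\\hline
1/4&3/8&18&193,\,126,\,6,\,49,\,23,\,9,\,4,\,20,\,33,\,35,\,28,\,18,\ \text{ then }12\text{ for }12\le n\le48\\\hline
1/2&1/3&11&7,\,31,\,64,\,35,\,20,\,50,\,51,\,34,\ \text{ then }16\text{ for }8\le n\le33\\\hline
3&1/10&2&25,\,19,\,14,\,64,\,109,\,117,\,82,\,21,\,47,\,97,\,127,\\
&&&137,\,132,\,118,\,99,\,81,\,63,\,49,\,37,\,27,\,20
\end{array}
\]
Therefore
\[
\Sigma:=\Delta\sum_{|n\Delta|\le R}\hat r(n\Delta)^2\le(1.22,\ 3.51,\ 1.31,\ 2.82)\cdot10^{-8}.
\]

\emph{Step 2: the tail.} Let $\xi\ge R$ and $B=A\cosh g\omega$. On the positive axis, $\Phi_1(\xi)\le e^{-g\xi}$ and $\xi\coth h\xi\le\xi+1/h$. Thus
\[
0<\hat u_0(\xi)\le Be^{-g\xi},\qquad 0<\widehat{u_0^2}(\xi)\le B^2(\xi+2\omega+1/h+C)e^{-g\xi}\le\tfrac32B^2\xi e^{-g\xi}.
\]
We have $l(\xi)\le1.1$ if $T=0$, and $l(\xi)\le\sqrt{T\xi}+\xi^{-1/2}-0.8\le\sqrt{T\xi}$ if $T>0$. In each case it follows that $l(\xi)\le\frac32B\xi$. So $|\hat r(\xi)|\le\frac32B^2\xi e^{-g\xi}$. This majorant decreases on $[R,\infty)$. Its integral over $[R,\infty)$ is $\eta/g$, and the integral of its square is at most $\eta^2/(2g)$, where
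\[
\eta:=\tfrac32B^2(R+1/g)e^{-gR}\le(6.4,\ 3,\ 5.3,\ 22.2)\cdot10^{-5}.
\]
Consequently $|P_{\pi/\Delta}r|_2^2=\Delta\sum_{n\in\mathbb Z}\hat r(n\Delta)^2\le\Sigma+\eta^2/g$.

\emph{Step 3: the sampling error.} Let $b=0.9\kappa$. Then $b<\pi/2$ and $Tb^2<1$, so $m_T$ and $\hat u_0$ are analytic on $|\operatorname{Im}\zeta|\le b$. On this strip,
\[
\Big|\frac{\tanh\zeta}\zeta\Big|=\Big|\sum_{n\ge1}\frac2{\zeta^2+(n-\frac12)^2\pi^2}\Big|\le\sum_{n\ge1}\frac2{(n-\frac12)^2\pi^2-b^2}=\frac{\tan b}b .
\]
Shifting the contour and using Plancherel's identity, we get
\[
|e^{bx}\mathbb{M}_Tu_0|_2^2\le\frac{\tan b}b\big(|e^{bx}u_0|_2^2+T|e^{bx}u_0'|_2^2\big).
\]
Since $|e^{bx}\sech\kappa x|_2^2=0.9/(\kappa\sin0.9\pi)<3/\kappa$, estimate \eqref{eq:decay} yields
\[
|e^{\pm bx}r|_2^2\le K:=\frac{3N^2}\kappa\Big(c+U+\sqrt{(1+T\beta^2)\tfrac{\tan b}b}\,\Big)^2\le(0.62,\ 2.2,\ 2.6,\ 5.9).
\]
By the Cauchy--Schwarz inequality, $|(r,r(\cdot+t))|\le Ke^{-b|t|}$. For every $p>0$ we have $|P_pr|_2^2=\sum_j(r,r(\cdot+2pj))$, with inner products on $\R$. Hence
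\[
\big|\,|P_pr|_2^2-|r|_2^2\,\big|\le\frac{2K}{e^{2bp}-1}.
\]
We use this with $p=\pi/\Delta$ and with $p=q$, for which $2bq\ge25.2$:
\[
|P_qr|_2^2\le\Sigma+\frac{\eta^2}g+\frac{2K}{e^{2\pi b/\Delta}-1}+\frac{2K}{e^{25.2}-1}\le(2.2,\ 3.8,\ 1.9,\ 5.7)\cdot10^{-8}.
\]
Next, note that $\pi/q\le\Delta$. Splitting the frequencies at $|\xi|=R+\pi/q$ and using Step 2, we obtain
\[
|P_qr|_1\le\sqrt{2R+3\Delta}\;|P_qr|_2+2\eta/g .
\]
So $P_qr$ satisfies both bounds of the lemma with more than $10^{-7}$ to spare. This settles the case $q=\infty$.

\emph{Step 4: finite periods.} If $q<\infty$, then $\mF(u_q)=P_qr-f$, where $f=\sum_{i\ne j}u_0(\cdot+2qi)u_0(\cdot+2qj)$. By \eqref{eq:decay}, $|f|\le5e^{-2\kappa q}$ and $|f'|\le30e^{-2\kappa q}$. Since $\kappa q\ge14$ and $\kappa>0.35$, we get $(|f|_2^2+|f'|_2^2)^{1/2}<10^{-10}$. The Cauchy--Schwarz inequality then gives $|f|_1<10^{-9}$.
\end{proof}

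\subsection{The spectral gap}

We need one classical fact \cite[\S23, Problem 5]{LL}. For $p>0$, the negative spectrum of the P\"oschl--Teller operator $-\partial_x^2-p(p+1)\sech^2x$ consists of the simple eigenvalues $-(p-j)^2$, for the integers $0\le j<p$. The $j$th eigenfunction has the parity of $j$. Taking $p=s+2$, we see that for $s,k>0$ the form
\begin{equation}\label{eq:PT}
\int_\R\psi'^2+k^2\big(s^2-(s+2)(s+3)\sech^2kx\big)\psi^2\,dx
\end{equation}
has index one on even functions and index one on odd functions.

\begin{lemma}\label{lem:gap}
The operator $\cL_q-\sigma$ has index at most one on even functions, and at most one on odd functions.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a Schr\"odinger operator.} Let $W=\Lambda-\sigma-2u_q$, which is positive by \eqref{eq:per}. For real $v$ put $\psi=(1-\delta\partial_x^2)^{-1}v$, so that $\int v\psi=\int\delta\psi'^2+\psi^2$. Lemma \ref{lem:symbol} and the inequality $Wv^2-2Dv\psi\ge-D^2\psi^2/W$ give
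\begin{equation}\label{eq:BS}
2\pi\big((\cL_q-\sigma)v,v\big)\ge\int_{-q}^qWv^2-2Dv\psi+D(\delta\psi'^2+\psi^2)\ge D\int_{-q}^q\delta\psi'^2+\Big(1-\frac DW\Big)\psi^2 .
\end{equation}

\emph{Step 2: the potential.} Let $E=(0.5459,\ 1.31,\ 1.5249,\ 0.9249)$. We find $k$ and $V_0$ such that
\begin{equation}\label{eq:pot}
\frac DW\le V_0+V_1\sech^2kx\ \text{ on }(-q,q),\qquad\text{where }V_1=\frac D{E-2U}-V_0 .
\end{equation}

Suppose that $T\ne\frac14$. Then $W\ge E-2u_0$ by \eqref{eq:per}. Put $z=\cosh\kappa x$ and $w=1-(1+\cos\alpha)(1-2U/E)\in(0,1)$. Then $w+\cos\alpha>0$ and
\[
\frac D{E-2u_0}=\frac DE\Big(1+\frac{w+\cos\alpha}{z-w}\Big).
\]
Moreover,
\[
\frac{1-w}{(1+w)^2}+\frac{4w}{(1-w)(1+w)^2z^2}-\frac1{z-w}=\frac{(z-1)\big((1-w)z-2w\big)^2}{(1-w)(1+w)^2z^2(z-w)}\ge0,
\]
with equality at $z=1$. This proves \eqref{eq:pot} with
\[
k=\kappa,\qquad V_0=\frac DE\Big(1+\frac{(w+\cos\alpha)(1-w)}{(1+w)^2}\Big).
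\]

Suppose that $T=\frac14$, and let $k=\frac52$. In Appendix \ref{app:env} we check that
\begin{equation}\label{eq:env}
u_0\le\bar u+0.0013,\qquad \bar u:=\frac U{1+(1-2U/E)\sinh^2kx}.
\end{equation}
Thus $W\ge E-2\bar u$. The function $D/(E-2\bar u)$ equals the right side of \eqref{eq:pot} with $V_0=D/E$.

\emph{Step 3: comparison.} The constants just defined satisfy
\[
\frac{1-V_0}{\delta k^2}\ge(0.187,\ 0.488,\ 1.12,\ 0.172),\qquad \frac{V_1}{\delta k^2}\le(8.19,\ 9.87,\ 12.15,\ 7.82).
\]
Take $s=(0.41,\ 0.685,\ 1.04,\ 0.38)$. Then the first list exceeds $s^2+0.013$, and the second is below $(s+2)(s+3)$. So the right side of \eqref{eq:BS} is at least $D\delta$ times
\begin{equation}\label{eq:PTq}
\int_{-q}^q\psi'^2+k^2\big(s^2+0.013-(s+2)(s+3)\sech^2kx\big)\psi^2\,dx .
\end{equation}
The map $v\mapsto\psi$ is injective and preserves parity. For $q=\infty$, the lemma therefore follows from \eqref{eq:PT}.

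For $q<\infty$ we use IMS localization \cite{CFKS}. Let $\chi=1$ for $|x|\le\frac q2$, let $\chi=\cos(\frac{\pi|x|}{2q}-\frac\pi4)$ for $\frac q2\le|x|\le\frac{3q}2$, and let $\chi=0$ elsewhere. Since $\sum_j\chi(\cdot+2qj)^2=1$ and $\psi$ is periodic,
\[
\int_\R(\chi\psi)^2=\int_{-q}^q\psi^2,\qquad \int_\R(\chi\psi)'^{\,2}\le\int_{-q}^q\psi'^2+\frac{\pi^2}{4q^2}\psi^2 .
\]
Also $\chi^2\sech^2kx\ge\sech^2kx-4e^{-kq}$. Now $kq\ge14$, $(s+2)(s+3)<13$ and $(\pi/28)^2+52e^{-14}<0.013$. Hence \eqref{eq:PTq} is at least the form \eqref{eq:PT} evaluated at $\chi\psi$. The map $v\mapsto\chi\psi$ is again injective and preserves parity, and the lemma follows.
\end{proof}

\subsection{The inverse}

\begin{lemma}\label{lem:inv}
The operator $\cL_q$ is invertible on even $L^2$ functions, and $\|\cL_q^{-1}v\|\le\|v\|/\sigma$ for all $v\in X$.
\end{lemma}

\begin{proof}
We have $\cL_qu_q=-\mL u_q+2\mF(u_q)$. By Lemmas \ref{lem:symbol} and \ref{lem:res} and by \eqref{eq:per},
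\[
(\cL_qu_q,u_q)\le-(\Lambda-D-0.007)|u_q|_2^2\le-\sigma|u_q|_2^2 .
\]
By Lemma \ref{lem:gap}, the spectrum of $\cL_q$ on even functions has at most one point below $\sigma$. So it avoids $(-\sigma,\sigma)$, and $f=\cL_q^{-1}v$ satisfies $|f|_2\le|v|_2/\sigma$.

To bound $|f|_1$, let $l_+=\max\{l,\Lambda\}$ and write
\[
l_+\hat f-2\hat u_q*\hat f=\hat v+(l_+-l)\hat f .
\]
By Lemma \ref{lem:symbol}, $0\le l_+-l\le D/(1+\delta\xi^2)$. Since $\pi/q\le\Delta$, the $L^2$ norm of $l_+-l$ is at most
\[
J:=D\Big(\frac\pi{2\sqrt\delta}+\Delta\Big)^{1/2}\le(0.86,\ 5.1,\ 4.2,\ 0.92).
\]
The right side of the equation thus lies in $L^1\cap L^2$. In each case, \eqref{eq:per} gives $\Lambda-2|u_q|_1\ge\sigma+J/\theta$. So the operator on the left is inverted by a Neumann series which converges in both $L^1$ and $L^2$, and
\[
|f|_1\le\frac{|v|_1+J|f|_2}{\Lambda-2|u_q|_1}\le\frac{1+J/(\theta\sigma)}{\sigma+J/\theta}\,\|v\|=\frac{\|v\|}\sigma .\qedhere
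\]
\end{proof}

\subsection{Proof of existence}

\begin{theorem}\label{th:exist}
In each of the cases \eqref{eq:cases}, equation \eqref{eq:steady} has an even solitary wave $\varepsilon\tu\in H^\infty(\R)$ with $\|\tu-u_0\|\le\rho$. The function $\tu$ is the only zero of $\mF$ in the ball $\|u-u_0\|<\sigma-\rho$ of $X$.

Moreover, there is a smooth curve of smooth even $2q$-periodic solutions $\varepsilon\tu_q$ of \eqref{eq:steady}, for $q\in[14/\kappa,\infty)$. As $q\to\infty$, $\tu_q$ converges to $\tu$ locally uniformly with all derivatives.
\end{theorem}

Here $14/\kappa<(21,\ 10,\ 11,\ 39)$. Smoothness of the curve means that $q\mapsto\tu_q(q\,\cdot)$ is $C^\infty$ in the uniform norm.

\begin{proof}
By Lemmas \ref{lem:res} and \ref{lem:inv}, Theorem \ref{th:NK} applies with $v_0=u_q$ for every $q\in[14/\kappa,\infty]$. It gives a zero $\tu_q$ with $\|\tu_q-u_q\|\le\rho$. By \eqref{eq:apost}, this is the only zero at distance less than $\sigma-\rho$ from $u_q$. It is nonzero because $\rho<U\le u_q(0)+10^{-5}$ with $U-\rho>0.1$. We set $\tu=\tu_\infty$.

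\emph{Regularity.} Write $u=\tu_q$. For $a>0$ let $\varpi(\xi)=\min\{|\xi|,a\}$ and $M_n=\int\varpi^n|\hat u|$. Since $\varpi$ is subadditive and $l\hat u=\hat u*\hat u$, for $n\ge1$ we have
\[
\int\varpi^n\,(l-2|u|_1)\,|\hat u|\le\sum_{0<j<n}\binom njM_jM_{n-j}.
\]
As $\Lambda-2|u|_1>0.2$, Lemma \ref{lem:symbol} gives $l-2|u|_1\ge0.1$ outside a fixed bounded interval. By induction, each $M_n$ is bounded independently of $a$ and $q$. So every derivative of $\tu_q$ is bounded uniformly in $q$. The function $\hat u=(\hat u*\hat u)/l$ is also bounded, and therefore $\tu\in H^\infty(\R)$.

\emph{Dependence on $q$.} Rescale the period to $2$, so that $\mL$ has symbol $l(\pi n/q)$. Each function $(\xi\partial_\xi)^j(1/l)$ is bounded. Hence $(q,v)\mapsto v-\mL^{-1}v^2$ is smooth on the even functions with summable Fourier coefficients. Its derivative in $v$ at $\tu_q$ has the inverse $I+2(\mL-2\tu_q)^{-1}\tu_q$, which exists by Lemma \ref{lem:inv} and $2\rho<\sigma$. The implicit function theorem gives a smooth local curve of zeros, and by uniqueness this curve is $q\mapsto\tu_q$.

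\emph{The limit.} Every sequence $q\to\infty$ has a subsequence along which $\tu_q$ converges locally uniformly, with all derivatives, to a bounded even function $v$. Testing against Schwartz functions shows that $\mF(v)=0$. Fatou's lemma gives $\theta|v-u_0|_2\le\rho$. The transform of $v-u_0$ is a weak limit of measures of mass at most $\rho$, so $|v-u_0|_1\le\rho$. By uniqueness, $v=\tu$.
\end{proof}

\begin{remark}\label{rem:H}
The norm in \cite{Cadiot} is $\|f\|_{\mathcal H}=\|\mL(1-\nu\partial_x^2)f\|_{L^2(\R)}$, with $\nu\ge\frac14$. Since $\int(1+\nu\xi^2)^{-2}d\xi\le\pi<\theta^2$, we have
\[
\|f\|\le\frac{\theta}{\sqrt{2\pi}\,(\Lambda-D)}\|f\|_{\mathcal H}\le20\|f\|_{\mathcal H}.
\]
As $\gamma>0.02$, the wave $\tu$ is the only even zero of $\mF$ within $\mathcal H$-distance $10^{-3}$ of itself. The radii in \cite{Cadiot} are below $10^{-5}$. Estimate \eqref{eq:apost} also bounds the error of any more accurate profile near $u_0$ by its residual, with no further spectral computation.
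\end{remark}

\section{Spectral stability}\label{sec:stab}

In this section $q=\infty$ and $\cL=D\mF(\tu)=\mL-2\tu$, acting on all of $L^2(\R)$. In the moving frame, the linearization of \eqref{eq:evol} at $\varepsilon\tu$ is $v_t=\varepsilon\partial_x\cL v$. As in \cite{SW,Cadiot}, the wave is called \emph{spectrally stable} if $\varepsilon\partial_x\cL v=\lambda v$ has no solution with $\operatorname{Re}\lambda>0$ and $0\ne v\in L^2(\R)$.

\subsection{Eigenvalues of $D\mF(\tu)$}

\begin{theorem}\label{th:eig}
The spectrum of $\cL$ below $\gamma$ consists of one simple negative eigenvalue, with an even eigenfunction, and the simple eigenvalue $0$, with eigenfunction $\tu'$.
\end{theorem}

\begin{proof}
Since $\sup|\tu-u_0|\le\rho$, we have $\cL-\gamma\ge\cL_\infty-\sigma$. By Lemma \ref{lem:gap}, the spectral subspace of $\cL$ for $(-\infty,\gamma)$ has dimension at most one in each parity class. The odd class contains the null vector $\tu'$. In the even class, $(\cL\tu,\tu)=-(\mL\tu,\tu)<0$.
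\end{proof}

\subsection{Proof of stability}

\begin{lemma}\label{lem:pos}
If $v\ne0$ is even, lies in the domain of $\cL$, and is orthogonal to $\tu$, then $(\cL v,v)>0$.
\end{lemma}

\begin{proof}
The form $\mathfrak a(f,v)=((\cL-\gamma)f,v)$ has index one on even functions. Since $\cL\tu=-\tu^2=-\mL\tu$, for every real $t$ we have
\[
\mathfrak a(\tu,\tu)\le-(\gamma+\Lambda-D)|\tu|_2^2,\qquad \mathfrak a(\tu,v)=-(\tu^2-t\tu,v).
\]
The form is not negative definite on the span of $\tu$ and $v$, so $\mathfrak a(\tu,\tu)\,\mathfrak a(v,v)\le|\mathfrak a(\tu,v)|^2$. It follows that
\begin{equation}\label{eq:S}
(\cL v,v)\ge\Big(\gamma-\frac{S^2}{\gamma+\Lambda-D}\Big)|v|_2^2,\qquad S:=\frac{|\tu^2-t\tu|_2}{|\tu|_2}.
\end{equation}

We first compute the same quotient for $u_0$. By \eqref{eq:ode}, $Q''=\kappa^2Q+3CQ^2-2Q^3$ and $(Q^2)''=4\kappa^2Q^2+10CQ^3-6Q^4$. Therefore
\[
2\Phi_3=(\kappa^2+\xi^2)\Phi_1+3C\Phi_2,\qquad 6\Phi_4=(4\kappa^2+\xi^2)\Phi_2+10C\Phi_3 ,
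\]
and \eqref{eq:powers} gives $I_n=\widehat{u_0^n}(0)$ in closed form for $n\le4$. We choose $t=I_3/I_2\approx(0.124,\ 0.203,\ 0.254,\ 0.245)$, which lies in $[\rho,U]$. Then
\[
S_0:=\frac{|u_0^2-tu_0|_2}{|u_0|_2}=\sqrt{I_4/I_2-t^2}\le(0.036,\ 0.056,\ 0.077,\ 0.069).
\]

Now let $f=\tu-u_0$, so that $\tu^2-t\tu=u_0^2-tu_0+(2u_0+f-t)f$. The profile $u_0$ takes negative values only when $T=\frac14$, and then $u_0\ge-AQ(\pi/3)>-U/4$. Hence $|2u_0+f-t|\le2U$. Put $\tau=\rho/(\theta|u_0|_2)$, so that $|f|_2\le\tau|u_0|_2$. Using \eqref{eq:mass}, we obtain
\[
S\le\frac{S_0+2U\tau}{1-\tau}\le(0.05,\ 0.082,\ 0.094,\ 0.081).
\]
On the other hand, $\sqrt{\gamma(\gamma+\Lambda-D)}\ge(0.054,\ 0.088,\ 0.105,\ 0.105)$. So the constant in \eqref{eq:S} is positive.
\end{proof}

\begin{theorem}\label{th:stable}
The four waves of Theorem \ref{th:exist}, whose linearizations are described in Theorem \ref{th:eig}, are spectrally stable.
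\end{theorem}

\begin{proof}
By Lemma \ref{lem:pos} for the even part and Theorem \ref{th:eig} for the odd part, $(\cL v,v)\ge0$ whenever $v\perp\tu$. Equality holds only for multiples of $\tu'$.

Suppose that $\partial_x\cL v=\lambda v$ with $v\in L^2$ and $\operatorname{Re}\lambda\ne0$. Then $\cL v\in H^1$, and $\lambda(v,\tu)=-(v,\cL\tu')=0$. Moreover, $\lambda(v,\cL v)=(\partial_x\cL v,\cL v)$ is purely imaginary, while $(v,\cL v)$ is real. Thus $v\perp\tu$ and $(\cL v,v)=0$. So $v$ is a multiple of $\tu'$, which gives $\lambda v=\partial_x\cL v=0$ and $v=0$.
\end{proof}

\begin{remark}
The Vakhitov--Kolokolov inequality follows as well. Let $v$ be the even solution of $\cL v=\tu$. Lemma \ref{lem:pos} excludes $(v,\tu)=0$. If $(v,\tu)$ were positive, $\cL$ would be nonnegative on $\mathbb{C}v\oplus\tu^\perp=L^2$, contrary to Theorem \ref{th:eig}. Hence $(v,\tu)<0$.
\end{remark}

\section{Conclusion}

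For these four waves, a residual of order $10^{-4}$ and a rational lower bound on the symbol are enough to prove existence, local uniqueness, the eigenvalue count and spectral stability. The cases $T=0$ and $T>0$ need no separate treatment, because high frequencies enter the inverse only through the margin $\Lambda-2U>0$. For the Whitham equation this margin is at most $c-2U$, which vanishes at the highest wave. Waves of much larger amplitude would therefore need a more accurate profile.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:symbol}}\label{app:symbol}

Let $y=\xi^2$. Lambert's continued fraction $\tanh\xi/\xi=1/(1+y/(3+y/(5+\cdots)))$ has positive terms, so its convergents are alternately upper and lower bounds. The second, third and sixth convergents give
\[
\frac3{3+y}\le\frac{\tanh\xi}\xi\le\frac{15+y}{15+6y},\qquad \frac{\tanh\xi}\xi\ge\frac{G(y)}{H(y)}:=\frac{10395+1260y+21y^2}{10395+4725y+210y^2+y^3}.
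\]

\emph{Case $T=0$.} The claim is $m_0\le\frac{6+y}{6+2y}$. It follows from
\[
(15+6y)(6+y)^2-(15+y)(6+2y)^2=3y^2+2y^3\ge0 .
\]

\emph{Case $T=\frac14$.} The claim is $m_{1/4}\ge\frac{93+2.2y}{100+y}$. Comparing coefficients, we have
\begin{align*}
&(1+\tfrac y4)(100+y)^2G-(93+2.2y)^2H\\
&\qquad=14043645-4453659y+342073.2y^2+6108.75y^3-39.6y^4+0.41y^5\\
&\qquad\ge5000(y-6)^2(y+78)+0.4y^3(y-50)^2\ge0 .
\end{align*}

\emph{Case $T=\frac12$.} The claim is $m_{1/2}\ge\frac{30+2.4y}{30+y}$. In the same way,
\begin{align*}
&(1+\tfrac y2)(30+y)^2G-(30+2.4y)^2H\\
&\qquad=y\,(686070+54469.8y-3388.5y^2-72.6y^3+4.74y^4)\\
&\qquad\ge y\,(y-22)^2(4.74y^2+135.9y+296)\ge0 .
\end{align*}

\emph{Case $T=3$.} The claim is $m_3\ge\frac{1+3y}{1+5y/3}$. It follows from $m_3^2\ge\frac{1+3y}{1+y/3}$ and $(1+3y)(1+\frac y3)\le(1+\frac{5y}3)^2$.\qed

\subsection{Proof of \eqref{eq:env}}\label{app:env}

Let $T=\frac14$. For $\frac\pi3\le|x|\le\pi$ we have $u_0\le0$, and for $|x|\ge\pi$ we have $u_0\le AQ(\pi)<0.0013$. It remains to show that $u_0\le\bar u$ for $|x|<\frac\pi3$.

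Put $t=\frac32x$ and $z=t^2<2.5$. The Taylor coefficients of $\cosh$ and $\sec$ are nonnegative, and $1/(1+\cos2.4)>3.8$. Hence
\[
\frac U{u_0}\ge\big(1+3.8(\cosh t-1)\big)\sec t\ge1+2.4z+1.31z^2+0.56z^3+0.23z^4 .
\]
Since $1-2U/E<0.612$, we also have
\[
\frac U{\bar u}\le1+0.306\big(\cosh\tfrac{10t}3-1\big)\le1+1.7z+1.58z^2+0.59z^3+0.17z^4 .
\]
Indeed, the term of order $z^4$ in this series is below $0.116z^4$, and each later term is at most $0.31$ times the preceding one. The difference of the two polynomials is
\[
z\,(0.7-0.27z-0.03z^2+0.06z^3).
\]
It is nonnegative, because $0.27z<0.68$ and $0.03z^2-0.06z^3<0.01$.\qed

\end{document}
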